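\documentclass[a4paper,10pt]{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Rmk}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title{Universality of slow, ordinary and rapid points:\\ a strong invariance principle for random Fourier series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Fourier series whose $n$-th coefficient is $n^{-h-1/2}$ times a standardized random variable. These variables are independent, and their laws are arbitrary up to a bound on a moment of order $p>2$. We couple such a series with a fractional Brownian motion in such a way that the difference is H\"older continuous of order $h$, with no logarithmic factor, and is negligible at every slow point. The two processes then have the same slow, ordinary and rapid points, with the same constants at each point. The order of the approximation is optimal. The proof rests on a coupling in the supremum norm, with bounded error, between $N$ linear forms in $N$ independent variables and their Gaussian counterparts.
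\end{abstract}

\section*{Introduction}

The increments $|B(t+\delta)-B(t)|$ of a Brownian motion have three classical orders of magnitude as $\delta\to0^+$. At almost every $t$, their upper envelope is $\sqrt{2\delta\log\log\delta^{-1}}$. At the rapid points, studied by Orey and Taylor \cite{OT}, it has the order $\sqrt{\delta\log\delta^{-1}}$ of the uniform modulus of continuity. At the slow points, discovered by Kahane \cite{Kahane}, it has order $\sqrt\delta$, and the best constant is known \cite{Davis,GP}:
\begin{equation}\label{eq:DGP}
\inf_{t}\ \limsup_{\delta\to0^+}\frac{|B(t+\delta)-B(t)|}{\sqrt\delta}=1 .
\end{equation}

For the fractional Brownian motion $B_h$ of index $h\in(0,1)$, ordinary and rapid points are treated in \cite{Marcus,Orey,KS}. The existence of slow points was proved by Esser and Loosveldt \cite{EL}, by means of Gaussian wavelet series, and their Hausdorff dimension was then computed by Khoshnevisan and Lee \cite{KL}. The wavelet method has been carried over to the Rosenblatt process \cite{DL} and to other Gaussian fields \cite{DEL}. All these processes are built from a Gaussian noise. It is also shown in \cite{EL} that a generic function of comparable regularity has no slow point. This raises the question of how much of the above picture is due to Gaussianity.

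For wavelet series the law of the coefficients is decisive: if they are random signs, the sum is H\"older continuous of order $h$ and every point is slow. We refer to \cite{EJV} for other differences between the randomizations of wavelet and Fourier series. The other classical model, which goes back to Paley, Wiener and Zygmund \cite{PWZ}, is
\begin{equation}\label{eq:Fh}
F_h(t)=\sum_{n\ge1}\frac{\xi_n\cos nt+\xi_{-n}\sin nt}{n^{h+1/2}},
\end{equation}
where the $\xi_n$ are independent, for instance random signs. Comparisons with the Gaussian case are known for the continuity of such series \cite{MP} and for the maximum of random polynomials \cite{SZ,Halasz}, and moduli of continuity are known up to constants \cite[Chapters 7 and 8]{Kahane}. Exceptional points of convergence of random Taylor series were recently constructed in \cite{MS}. We are not aware of a pathwise comparison precise enough to see slow points.

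In this paper we show that the whole picture is universal. If the $\xi_n$ are standardized and have bounded moments of some order $p>2$, then $F_h$ and $B_h$ can be defined on one probability space so that, on $(-\pi,\pi)$,
\[
F_h=\kappa_hB_h+R,\qquad R \text{ locally H\"older continuous of order } h,
\]
where $\kappa_h$ is an explicit constant. Neither $F_h$ nor $B_h$ is H\"older continuous of order $h$, so all their large oscillations cancel in the difference. In addition, the increments of $R$ are $o(|\delta|^h)$ at every slow point. Hence the slow points of $F_h$ with a given constant form a random set whose \emph{law} does not depend on the law of the coefficients, and the same is true of the rapid points. The known theorems on these sets for $B_h$ pass to $F_h$ with no further work. For example, \eqref{eq:DGP} holds for $\sum\pm\sin(nt)/n$, with $\sqrt{\pi/2}$ in place of $1$.

The difficulty is that a block of $N$ frequencies has to be controlled at about $N$ points at once. Quantitative central limit theorems such as \cite{Yurinskii,EMZ} give a small error when the dimension is small compared with the number of variables. The method of \cite{CCK} allows large dimensions, but it compares maxima and not whole vectors. In our regime the error cannot tend to $0$, and coupling the coefficients one by one makes it of order $\sqrt{\log N}$. We show that it can be made bounded. This is an analogue for couplings of Spencer's theorem in discrepancy theory \cite{Spencer}, which removes the same factor.

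We realize the coefficients by Skorokhod embedding and compare the resulting martingale with a Gaussian one, as in the work of Eldan, Mikulincer and Zhai \cite{EMZ}. The new ingredient is a feedback. The noise driving the Gaussian martingale is rotated, at each instant, so as to follow most closely those linear forms on which the error is currently largest. We control the error with a barrier potential. Brownian walks under linear constraints and barrier potentials are borrowed from algorithmic discrepancy theory, see \cite{LM,BLV}.

The plan is as follows. Section \ref{sec:statement} contains the statements. The finite-dimensional coupling is built in Section \ref{sec:coupling}, and the invariance principle is deduced from it in Section \ref{sec:proof}. Section \ref{sec:fbm} deals with the fractional Brownian motion. Section \ref{sec:ext} treats Steinhaus series and the limit of Kloosterman paths, and Section \ref{sec:opt} discusses optimality. The letters $c$ and $C$ denote positive constants, which may change from line to line and depend only on the parameters $p$, $A$ and $h$ introduced below.

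\section{Preliminaries and statement of the main results}\label{sec:statement}

Let $\T=\R/2\pi\Z$ and $\Z^*=\Z\setminus\{0\}$. We fix $h\in(0,1)$, $p>2$ and $A\ge1$. We consider independent real random variables $(\xi_n)_{n\in\Z^*}$, not necessarily identically distributed, such that
\begin{equation}\label{eq:moments}
\E\xi_n=0,\qquad \E\xi_n^2=1,\qquad \E|\xi_n|^p\le A ,
\end{equation}
and functions
\[
\varphi_n(t)=a_n\cos nt+a_n'\sin nt,\qquad a_n,a_n'\in\mathbb{C},\qquad |a_n|+|a_n'|\le A|n|^{-h-1/2}.
\]
Let $(g_n)_{n\in\Z^*}$ be independent $\mathcal N(0,1)$ random variables. We compare the series
\[
F=\sum_{n\in\Z^*}\xi_n\varphi_n\qquad\text{and}\qquad G=\sum_{n\in\Z^*}g_n\varphi_n ,
\]
summed by dyadic blocks $2^j\le|n|<2^{j+1}$. Both converge uniformly almost surely, as will be seen in Section \ref{sec:proof}. A \emph{coupling} is a joint law for $(\xi_n)$ and $(g_n)$ under which each of the two sequences has its prescribed law.

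\begin{Def}
A \emph{thin family} is a sequence $(S_m)_{m\ge1}$ of random compact subsets of $\T$, each of which is a measurable function of $(g_n)$ and almost surely has Lebesgue measure zero.
\end{Def}

\begin{Thm}\label{thm:main}
For every thin family $(S_m)$, there is a coupling under which $R=F-G$ almost surely has the following two properties.
\begin{enumerate}[(i)]
\item $R$ is H\"older continuous of order $h$ on $\T$. More precisely,
\[
\limsup_{\delta\to0}\ \sup_{t\in\T}\frac{|R(t+\delta)-R(t)|}{|\delta|^h}\le C .
\]
\item For every $m$,
\[
\lim_{\delta\to0}\ \sup_{t\in S_m}\frac{|R(t+\delta)-R(t)|}{|\delta|^h}=0 .
\]
\end{enumerate}
\end{Thm}

To state the consequences for the series \eqref{eq:Fh}, we normalize the fractional Brownian motion by $\E(B_h(t)-B_h(s))^2=|t-s|^{2h}$ and set
\[
\kappa_h^2=\int_0^{\infty}\frac{2(1-\cos x)}{x^{2h+1}}\,dx=\frac{\pi}{\Gamma(2h+1)\sin\pi h}.
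\]
For a function $f$ and a modulus $\omega$, we write
\[
L^\pm_\omega f(t)=\limsup_{\delta\to0^+}\frac{|f(t\pm\delta)-f(t)|}{\omega(\delta)} .
\]
The moduli of the slow, ordinary and rapid points are
\[
\omega_s(\delta)=\delta^h,\qquad \omega_o(\delta)=\delta^h\sqrt{2\log\log\delta^{-1}},\qquad \omega_r(\delta)=\delta^h\sqrt{2\log\delta^{-1}} .
\]

\begin{Thm}\label{thm:fbm}
The series $F_h$ and a fractional Brownian motion $B_h$ can be defined on one probability space so that, almost surely, the following holds. The function $F_h-\kappa_hB_h$ is locally H\"older continuous of order $h$ on $(-\pi,\pi)$, and
\begin{equation}\label{eq:same}
L^+_\omega F_h(t)=\kappa_h\,L^+_\omega B_h(t),\qquad L^-_\omega F_h(t)=\kappa_h\,L^-_\omega B_h(t)
\end{equation}
simultaneously for all $t\in(-\pi,\pi)$, for $\omega=\omega_s$ and for all $\omega$ such that $\omega(\delta)/\delta^h\to\infty$ as $\delta\to0^+$.
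\end{Thm}

Let $\lambda(\theta)$ be the exponent defined in \cite{KL} by
\[
\PP\big(|B_h(s)|\le\theta s^h\ \text{ for all } s\in[\delta,1]\big)=\delta^{\lambda(\theta)+o(1)},\qquad\delta\to0^+ .
\]

\begin{Cor}\label{cor:three}
Let $I\subset(0,\pi)$ be a compact interval with non-empty interior. Each of the following statements holds almost surely.
\begin{itemize}
\item \emph{Ordinary points.} $L^+_{\omega_o}F_h(t)=\kappa_h$ for almost every $t\in I$.
\item \emph{Rapid points.} One has
$\limsup_{\delta\to0^+}\sup_{t\in I}|F_h(t+\delta)-F_h(t)|/\omega_r(\delta)=\kappa_h$
and, for $\theta\in(0,1)$, the set $\{t\in I:L^+_{\omega_r}F_h(t)\ge\theta\kappa_h\}$ has Hausdorff dimension $1-\theta^2$.
\item \emph{Slow points.} There exists $t\in I$ such that $F_h(t+\delta)-F_h(t)=O(|\delta|^h)$ as $\delta\to0$. For $\theta>0$, the set $\{t\in I:L^+_{\omega_s}F_h(t)\le\theta\kappa_h\}$ has Hausdorff dimension $1-\lambda(\theta)$ if $\lambda(\theta)<1$, and is empty if $\lambda(\theta)>1$.
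\end{itemize}
\end{Cor}

All of this follows from a finite-dimensional statement, which does not involve the trigonometric system.

\begin{Thm}\label{thm:finite}
There are $b,c>0$, depending only on $p$, with the following property. Let $\xi=(\xi_1,\dots,\xi_N)$ have independent coordinates satisfying \eqref{eq:moments}. Let $U=(u_{kn})$ be a real $M\times N$ matrix and $\rho_1,\dots,\rho_M\in(0,1]$. Assume that
\begin{equation}\label{eq:U}
\max_{k,n}|u_{kn}|\le \frac{A}{\sqrt N},\qquad \|U\|\le A,\qquad \sum_{k=1}^M\rho_k^{-b}\le AN,
\end{equation}
where $\|U\|$ is the Euclidean operator norm. Then $\xi$ can be coupled with a standard Gaussian vector $g$ of $\R^N$ so that
\[
\PP\big(|(U\xi)_k-(Ug)_k|\le C\rho_k\ \text{ for all } k\big)\ge1-CN^{-c}.
\]
\end{Thm}

\begin{Rmk}
The choice $\rho_k=1$ gives a bounded error in the supremum norm. For instance, with Lemma \ref{lem:interp} below, it shows that the polynomials $\sum_{n\le N}\xi_nz^n$ and $\sum_{n\le N}g_nz^n$ can be coupled so that, with probability at least $1-CN^{-c}$, they differ by at most $C\sqrt N$ on the whole unit circle. The Gaussian polynomial has a maximum of order $\sqrt{N\log N}$. The freedom in the choice of the $\rho_k$, which is modelled on the partial colouring lemma of \cite{LM}, will give Theorem \ref{thm:main}\,(ii).
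\end{Rmk}

\section{A coupling in the supremum norm}\label{sec:coupling}

In this section we prove Theorem \ref{thm:finite}. We may assume that $p\le3$ and that $N$ is large. Note that \eqref{eq:U} implies $M\le AN$. We set
\[
\eta=\frac p2-1\in\Big(0,\frac12\Big],\qquad q=\frac8\eta\ge16,\qquad \gamma=1+\frac2q,\qquad b=2q^2,\qquad T=N^{1/(4q)} .
\]
The Euclidean norm of a vector is denoted by $|\cdot|$. For a matrix $Z$, we write $Z_k$ for its $k$-th row, $|Z|_r$ for the $\ell^r$ norm of its entries and $\|Z\|_*$ for the sum of its singular values.

\subsection{Choice of a rotation}

The first lemma couples two Gaussian vectors with close covariances, with priority given to the coordinates of large weight. The essential point is that the weights are raised to a power $\gamma>1$, while the bound only involves their sum.

\begin{Lemma}\label{lem:rotation}
Let $P,Q$ be real $M\times N$ matrices with $|P_k|^2\le\sigma$ and $|Q_k|^2\le\sigma$ for all $k$, and let $\Theta=PP^\top-QQ^\top$. Let $x_1,\dots,x_M>0$ have sum $S$. There is an orthogonal $N\times N$ matrix $O$, depending in a Borel way on $(P,Q,x)$, such that for every integer $m\ge1$,
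\begin{equation}\label{eq:rotation}
\sum_{k=1}^Mx_k^\gamma\,|(P-QO)_k|^2\le CS^\gamma\big(m^{1/2-4/q}|\Theta|_q+\sigma m^{-2/q}\big).
\end{equation}
\end{Lemma}

\begin{proof}
We take for $O$ a Borel selection of a minimizer of the left-hand side. It is then enough to find, for each $m$, one orthogonal matrix that satisfies \eqref{eq:rotation}. We order the indices so that $x_1\ge x_2\ge\cdots$, whence $x_k\le S/k$. For any $O$, the indices $k>m$ contribute at most
\[
4\sigma S^\gamma\sum_{k>m}k^{-\gamma}\le C\sigma S^\gamma m^{-2/q}.
\]

Let $\tilde P$ and $\tilde Q$ be the matrices with rows $x_k^{\gamma/2}P_k$ and $x_k^{\gamma/2}Q_k$, for $k\le m\wedge M$. Put $X=(\tilde P\tilde P^\top)^{1/2}$ and $Y=(\tilde Q\tilde Q^\top)^{1/2}$. By polar decomposition, $\|\tilde P^\top\tilde Q\|_*=\|XY\|_*\ge\tr XY$. Therefore
\[
\min_O|\tilde P-\tilde QO|_2^2=\tr X^2+\tr Y^2-2\|\tilde P^\top\tilde Q\|_*\le|X-Y|_2^2\le\|X^2-Y^2\|_* .
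\]
The last step is the Powers--St{\o}rmer inequality \cite{PS}, valid for all positive semidefinite $X$ and $Y$.

The symmetric matrix $X^2-Y^2$ has entries $(x_kx_l)^{\gamma/2}\Theta_{kl}$. We write it as $L+L^\top$ with $L$ lower triangular, and we bound $\|L\|_*$ by the sum of the Euclidean norms of the columns of $L$. This gives
\[
\|X^2-Y^2\|_*\le2S^\gamma\sum_{l\le m\wedge M}l^{-\gamma/2}\Big(\sum_{k\ge l}k^{-\gamma}\Theta_{kl}^2\Big)^{1/2}.
\]
Let $e_l=(\sum_k|\Theta_{kl}|^q)^{1/q}$. By H\"older's inequality, the inner sum is at most
\[
\Big(\sum_{k\ge l}k^{-\gamma q/(q-2)}\Big)^{1-2/q}e_l^2\le Cl^{-4/q}e_l^2 .
\]
Since $q>8$, a second application of H\"older's inequality yields
\[
\|X^2-Y^2\|_*\le CS^\gamma\sum_{l\le m\wedge M}l^{-1/2-3/q}e_l\le CS^\gamma m^{1/2-4/q}|\Theta|_q .\qedhere
\]
\end{proof}

\subsection{Embedding of the coefficients}

By the Skorokhod embedding theorem \cite[Theorem A.1]{HH}, we may assume that $\xi_n=\beta_n(\tau_n)$. Here $\beta=(\beta_1,\dots,\beta_N)$ is a standard Brownian motion in some filtration, the pairs $(\beta_n,\tau_n)$ are independent, and the $\tau_n$ are stopping times such that $\E\tau_n=1$ and $\E\tau_n^{p/2}\le C$. In particular,
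\[
\PP(\tau_n\ge s)\le Cw(s),\qquad\text{where } w(s)=(1+s)^{-1-\eta}.
\]
Observe that $Nw(s)\ge1$ for $s\le T$. Let
\[
\Gamma_s=\diag\big(\mathbf 1_{\{\tau_n\ge s\}}\big)_{n\le N},\qquad \Pi_s=\E\Gamma_s .
\]
Given a predictable process $(O_s)$ of orthogonal matrices, we have
\begin{equation}\label{eq:xig}
\xi=\int_0^\infty\Gamma_s\,d\beta(s),\qquad\text{and we set}\qquad g=\int_0^\infty\Pi_s^{1/2}O_s\,d\beta(s).
\end{equation}
By L\'evy's characterization, $\int O\,d\beta$ is a standard Brownian motion. Since $\Pi$ is deterministic and $\int_0^\infty\Pi_s\,ds$ is the identity, \emph{$g$ is a standard Gaussian vector, whatever the choice of $O$}. The error at time $s$ is the continuous martingale
\[
D_s=(D^1_s,\dots,D^M_s)=\int_0^s\Delta_r\,d\beta(r),\qquad \Delta_s=U\Gamma_s-U\Pi_s^{1/2}O_s .
\]
Note that $\|\Delta_s\|\le2A$.

The following quantities do not depend on $O$:
\[
\Theta_s=U(\Gamma_s-\Pi_s)U^\top,\qquad K_s=N^{1/2-2/q}|\Theta_s|_q,\qquad \nu_s=\frac1N\tr\Gamma_s,
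\]
\[
\Lambda_s=w(s)^{1/2-4/q}K_s+w(s)^{-2/q}\big(\nu_s+w(s)\big).
\]

\begin{Lemma}\label{lem:budget}
There is a constant $C_1$ such that $\PP\big(\int_0^T\Lambda_s\,ds\ge C_1\big)\le CN^{-3/(4q)}$.
\end{Lemma}

\begin{proof}
Fix $s\le T$ and write $w=w(s)$. Each entry of $\Theta_s$ is a linear combination of $N$ independent centered indicators, with coefficients bounded by $A^2/N$. By Rosenthal's inequality and since $Nw\ge1$, its absolute moment of order $q$ is at most
\[
C\big((w/N)^{q/2}+wN^{1-q}\big)\le C(w/N)^{q/2}.
\]
As $M\le AN$, we get $\E K_s\le C\sqrt w$. We also have $\E\nu_s\le Cw$, so that $\E\Lambda_s\le Cw^{1-4/q}$. Since $(1+\eta)(1-4/q)=(1+\eta)(1-\eta/2)>1$, it follows that $\int_0^T\E\Lambda_s\,ds\le C$.

We now bound the fluctuations. For $y\in\R^N$, the matrix $Z=U\diag(y)U^\top$ satisfies
\[
|Z|_2\le\|U\|\,|U\diag(y)|_2\le C|y|,\qquad |Z|_\infty\le A^2N^{-1/2}|y| .
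\]
Hence $|Z|_q\le|Z|_2^{2/q}|Z|_\infty^{1-2/q}\le CN^{1/q-1/2}|y|$. So $K_s$ is a convex function of the indicators, with Lipschitz constant at most $CN^{-1/q}$. By Talagrand's inequality \cite{Talagrand}, a convex $1$-Lipschitz function of independent $[0,1]$-valued variables has a variance bounded by a universal constant. Thus $\E|K_s-\E K_s|\le CN^{-1/q}$.

Moreover $\E|\nu_s-\E\nu_s|\le N^{-1/2}$ and $w^{-2/q}\le CN^{1/4}$. We obtain $\E|\Lambda_s-\E\Lambda_s|\le CN^{-1/q}$. The conclusion follows by integrating over $[0,T]$ and using Markov's inequality.
\end{proof}

\subsection{A barrier procedure}

\begin{Prop}\label{prop:barrier}
There are a constant $C_2$ and a predictable process $(O_s)$ of orthogonal matrices, equal to the identity for $s>T$, such that
\[
\PP\big(|D_T^k|<C_2\rho_k\ \text{ for all } k\big)\ge1-CN^{-1/(4q)} .
\]
\end{Prop}

\begin{proof}
The constant $C_2\ge1$ will be chosen in Step 3, and the constants $C$ below do not depend on it.

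\medskip
\emph{Step 1: the potential.} For $|x|<C_2\rho_k$, let
\[
f_k(x)=y_k(x)^{-b},\qquad y_k(x)=\rho_k\Big(1-\frac{x^2}{C_2^2\rho_k^2}\Big).
\]
We have $y_k\le\rho_k\le1$, $|y_k'|\le2/C_2$ and $|y_k''|=2/(C_2^2\rho_k)\le2/(C_2^2y_k)$. Therefore
\begin{equation}\label{eq:fk}
f_k\ge1,\qquad |f_k'|\le \frac{C}{C_2}f_k^{1+1/b},\qquad |f_k''|\le \frac{C}{C_2^2}f_k^{1+2/b}.
\end{equation}
Also, $f_k(x)\to\infty$ as $|x|\to C_2\rho_k$. We set
\[
\Phi_s=\frac1N\sum_{k=1}^Mf_k(D_s^k).
\]
By \eqref{eq:U}, $\Phi_0\le A$. Let $\zeta$ be the first time $s\le T$ at which $\Phi_s=A+1$ or $\int_0^s\Lambda_r\,dr=C_1$, with $\zeta=T$ if there is no such time. Up to time $\zeta$, each $D^k$ stays in the compact interval $\{f_k\le(A+1)N\}$.

\medskip
\emph{Step 2: construction of $O$.} We define $O$, and with it $D$, $\Phi$ and $\zeta$, on successive stochastic intervals. Let $s_0=0$. Suppose that $O$ has been defined up to a stopping time $s_i<\zeta$, and put $x_k=f_k(D^k_{s_i})$. For $s>s_i$, let $O_s$ be the matrix given by Lemma \ref{lem:rotation} for
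\[
P=U\Gamma_s,\qquad Q=U\Pi_s^{1/2}
\]
and the frozen weights $x_k$. We follow this rule until the first time $s_{i+1}$ at which $\zeta$ occurs or $f_k(D^k)=2x_k$ for some $k$. After $\lim_is_i$, we take $O$ equal to the identity.

The process $O$ is predictable, and $D$ is continuous. The function $f_k$ is at least $1$ and is Lipschitz on $\{f_k\le(A+1)N\}$. Hence, on each step that ends before $\zeta$, some coordinate of $D$ moves by at least a fixed positive amount. There are thus finitely many steps, and the last one ends at $\zeta$.

Let $v_k(s)=|(\Delta_s)_k|^2$. For $s\in(s_i,s_{i+1}]$, we have $f_k(D_s^k)\le2x_k$ and $\sum_kx_k\le(A+1)N$. We apply \eqref{eq:rotation} with $\Theta=\Theta_s$, $\sigma=C(\nu_s+w(s))$ and $m=\lceil Nw(s)\rceil\le2Nw(s)$. The powers of $N$ combine to give
\begin{equation}\label{eq:cost}
\sum_{k=1}^Mf_k(D_s^k)^\gamma\,v_k(s)\le CN\Lambda_s,\qquad 0<s\le\zeta .
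\end{equation}

\medskip
\emph{Step 3: the drift.} By It\^o's formula,
\[
\Phi_\zeta=\Phi_0+\mathcal M_\zeta+\frac1{2N}\int_0^\zeta\sum_kf_k''(D_s^k)\,v_k(s)\,ds,
\]
where $\mathcal M$ is a martingale started at $0$. Since $1+2/b\le\gamma-1/q$, the bounds \eqref{eq:fk} and \eqref{eq:cost} show that the last term is at most
\[
\frac{C}{C_2^2}\int_0^\zeta\Lambda_s\,ds\le \frac{CC_1}{C_2^2}.
\]
We choose $C_2$ so that this is at most $1/2$.

\medskip
\emph{Step 4: the martingale.} Fix $s\le\zeta$, and write $f_k$, $f_k'$ for the values at $D_s^k$. We have
\[
\frac{d\langle\mathcal M\rangle_s}{ds}=\frac1{N^2}\Big|\sum_kf_k'\,(\Delta_s)_k\Big|^2 .
\]
We split the sum according to whether $f_k\le N^{1/4}$ or not, and we use $\sum_kf_k\le(A+1)N$. For the first part, the bound $\|\Delta_s\|\le2A$ gives
\[
\Big|\sum_{f_k\le N^{1/4}}f_k'\,(\Delta_s)_k\Big|^2\le C\sum_{f_k\le N^{1/4}}f_k^{2+2/b}\le CN^{3/2}.
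\]
For the second part, we have $|f_k'|^2f_k^{-\gamma}\le Cf_k^{1-1/q}\le CN^{-1/(4q)}f_k$. The Cauchy--Schwarz inequality and \eqref{eq:cost} give
\[
\Big|\sum_{f_k>N^{1/4}}f_k'\,(\Delta_s)_k\Big|^2\le\Big(\sum_{f_k>N^{1/4}}|f_k'|^2f_k^{-\gamma}\Big)\Big(\sum_kf_k^\gamma v_k(s)\Big)\le CN^{2-1/(4q)}\Lambda_s .
\]
Hence $\langle\mathcal M\rangle_\zeta\le C(TN^{-1/2}+N^{-1/(4q)})\le CN^{-1/(4q)}$, and so
\[
\PP(\mathcal M_\zeta\ge1/2)\le CN^{-1/(4q)}.
\]
Outside this event and the event of Lemma \ref{lem:budget}, we have $\Phi_\zeta<A+1$ and $\int_0^T\Lambda_s\,ds<C_1$. Then $\zeta=T$, and $|D_T^k|<C_2\rho_k$ for all $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Define $g$ by \eqref{eq:xig}, with the process $O$ of Proposition \ref{prop:barrier}. Then $U\xi-Ug=D_T+U\xi'-Ug'$, where
\[
\xi'_n=\beta_n(\tau_n)-\beta_n(\tau_n\wedge T),\qquad g'=\int_T^\infty\Pi_s^{1/2}\,d\beta(s).
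\]
The $\xi_n'$ are independent and centered, and
\[
\E\xi_n'^2=\int_T^\infty\PP(\tau_n\ge s)\,ds\le CT^{-\eta}=CN^{-4/b}.
\]
Moreover $\E|\xi'_n|^p\le C$, because $\beta_n(\tau_n\wedge T)$ is a conditional expectation of $\xi_n$. The $g'_n$ have the same properties.

We truncate the $\xi'_n$ at the level $y=N^{1/2-\eta/6}$. This changes none of them, except on an event of probability at most $CNy^{-p}\le CN^{-\eta/2}$. After truncation, $(U\xi')_k$ is a sum of independent terms bounded by $AN^{-\eta/6}$. Its variance is at most $CN^{-4/b}$, and its mean is at most $CN^{1/2}y^{1-p}\le CN^{-\eta/6}$ in absolute value. Since $\eta/6\ge4/b$, Bernstein's inequality and a union bound give
\[
\PP\Big(\max_k|(U\xi')_k|>N^{-1/b}\Big)\le CN^{-\eta/2}+2M\exp(-cN^{2/b}).
\]
The same bound holds for $g'$. Finally, \eqref{eq:U} implies $N^{-1/b}\le A^{1/b}\rho_k$ for every $k$, which completes the proof.
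\end{proof}

\section{Proof of the main result}\label{sec:proof}

We apply Theorem \ref{thm:finite} to each dyadic block, sampled on the grid
\[
\mathcal G_j=\{2\pi k2^{-j-3}:0\le k<2^{j+3}\}\subset\T .
\]
We first recall how the values on the grid control a trigonometric polynomial.

\begin{Lemma}\label{lem:interp}
Let $P$ be a trigonometric polynomial of degree less than $2^{j+1}$. For all $t\in\T$ and $r>0$, the quantity $|P(t)|+2^{-j}|P'(t)|$ is bounded both by $C\max_{\mathcal G_j}|P|$ and by
\[
C\max_{x\in\mathcal G_j,\ |x-t|\le r}|P(x)|+\frac{C}{2^jr}\max_{\mathcal G_j}|P| .
\]
\end{Lemma}

\begin{proof}
Let $\chi$ be smooth, equal to $1$ on $[-1,1]$ and supported in $(-2,2)$. Put $V(t)=2^{-j-3}\sum_{n}\chi(n2^{-j-1})e^{int}$. Comparing Fourier coefficients, we see that $P(t)=\sum_{x\in\mathcal G_j}P(x)V(t-x)$. By the Poisson summation formula, $|V(t)|+2^{-j}|V'(t)|\le C(1+2^j|t|)^{-2}$ for $|t|\le\pi$. Both bounds follow.
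\end{proof}

In particular, a union bound on $\mathcal G_j$ shows that the $j$-th block of $G$ is almost surely $O(2^{-jh}\sqrt j)$, uniformly on $\T$. So $G$ converges uniformly. The uniform convergence of $F$ will follow from \eqref{eq:global} below.

The sets $S_m$ depend on all the $g_n$, whereas the radii $\rho_k$ must be chosen before a block is coupled. The next lemma shows that the earlier blocks locate $S_m$ well enough. We normalize the Lebesgue measure $|\cdot|$ of $\T$ to have mass $1$. Let $\mathcal A_\ell$ be the finite family of all unions of closed arcs $[2\pi i2^{-\ell},2\pi(i+1)2^{-\ell}]$.

\begin{Lemma}\label{lem:predict}
Let $(S_m)$ be a thin family. There are integers $\ell_m\ge0$, an increasing sequence of integers $j_m\ge\ell_m+m$, and random sets $V_m\in\mathcal A_{\ell_m}$ such that:
\begin{enumerate}[(a)]
\item $V_m$ is a function of $(g_n)_{|n|<2^{j_m}}$, and $|V_m|\le1/m$;
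\item almost surely, for all large $m$, $V_m$ contains the $2^{-\ell_m}$-neighborhood of $S_1\cup\dots\cup S_m$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $W_{m,\ell}\in\mathcal A_\ell$ be the union of the arcs of generation $\ell$ lying at distance at most $2^{-\ell}$ from $S_1\cup\dots\cup S_m$. As this set is compact and null, $|W_{m,\ell}|\to0$ almost surely as $\ell\to\infty$. Choose $\ell_m$ such that $\PP(|W_{m,\ell_m}|>1/m)\le2^{-m}$.

The set $W_{m,\ell_m}$ is a measurable function of $(g_n)$ with finitely many values. Hence, for $j_m$ large enough, it coincides with an $\mathcal A_{\ell_m}$-valued function of $(g_n)_{|n|<2^{j_m}}$ outside an event of probability $2^{-m}$. Let $V_m$ be this function when its value has measure at most $1/m$, and the empty set otherwise. Then $\PP(V_m\ne W_{m,\ell_m})\le2^{1-m}$, and (b) follows from the Borel--Cantelli lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
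The block $2^j\le|n|<2^{j+1}$ contains $N=2^{j+1}$ indices. Let $U^{(j)}$ be the matrix whose $8N$ rows are the real and imaginary parts of the vectors $(2^{jh}\varphi_n(x))_n$, for $x\in\mathcal G_j$. Its entries are bounded by $CN^{-1/2}$. By the discrete Parseval identity, for any real vector $y$ indexed by the block,
\[
|U^{(j)}y|^2=2^{2jh}\,2^{j+3}\,\frac1{2\pi}\int_\T\Big|\sum_ny_n\varphi_n\Big|^2\le C|y|^2 .
\]

For $j\ge j_1$, define $m(j)$ by $j_{m(j)}\le j<j_{m(j)+1}$. We give the radius $\rho=m(j)^{-1/b}$ to the rows associated with the points of $\mathcal G_j\cap V_{m(j)}$, and the radius $1$ to the other rows. Since $j\ge\ell_{m(j)}$, there are at most $2\cdot2^{j+3}/m(j)$ such points. Thus $\sum\rho_k^{-b}\le24N$, and \eqref{eq:U} holds with a constant independent of $j$.

We now construct the two sequences block by block. The blocks $j<j_1$ are coupled arbitrarily. For $j\ge j_1$, the set $V_{m(j)}$ is determined by the previous blocks and takes finitely many values. Conditionally on the previous blocks of both sequences, we sample the $j$-th blocks of $\xi$ and $g$ according to the coupling of Theorem \ref{thm:finite} for $U^{(j)}$ and the above radii. The conditional law of each of these two blocks, taken separately, is the prescribed one and does not depend on the past. Hence we obtain a coupling. In particular, Lemma \ref{lem:predict}\,(b) holds under it.

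Let $R_j=\sum_{2^j\le|n|<2^{j+1}}(\xi_n-g_n)\varphi_n$. The failure probabilities $C2^{-cj}$ are summable. So, almost surely, for all large $j$,
\[
|R_j|\le C2^{-jh}\ \text{ on }\mathcal G_j,\qquad |R_j|\le Cm(j)^{-1/b}2^{-jh}\ \text{ on }\mathcal G_j\cap V_{m(j)} .
\]
Lemma \ref{lem:interp} gives, for all large $j$,
\begin{equation}\label{eq:global}
\|R_j\|_\infty+2^{-j}\|R_j'\|_\infty\le C2^{-jh}.
\end{equation}
Since $0<h<1$, we have
\begin{equation}\label{eq:sum}
\sum_{j\ge0}2^{-jh}\min(1,2^j|\delta|)\le C|\delta|^h .
\end{equation}
The finitely many blocks for which \eqref{eq:global} fails are smooth, and (i) follows.

For (ii), fix $m$ and put $r_j=2^{-\ell_{m(j)}-1}$, so that $2^jr_j\ge2^{m(j)-1}\to\infty$. For $j$ large, $V_{m(j)}$ contains the $2r_j$-neighborhood of $S_m$. The second bound of Lemma \ref{lem:interp} then gives
\begin{equation}\label{eq:local}
|R_j(x)|+2^{-j}|R'_j(x)|\le\varepsilon_j2^{-jh}\qquad\text{if } \operatorname{dist}(x,S_m)\le r_j,
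\end{equation}
where $\varepsilon_j=C(m(j)^{-1/b}+2^{-m(j)})\to0$.

Let $\varepsilon\in(0,1)$. Choose $J$ so large that, for all $j\ge J$, the bounds \eqref{eq:global} and \eqref{eq:local} hold, $\varepsilon_j\le\varepsilon$ and $2^jr_j\ge1/\varepsilon$. For $t\in S_m$, we split the sum of the $|R_j(t+\delta)-R_j(t)|$ into three parts.
\begin{itemize}
\item The blocks $j<J$ contribute $O(|\delta|)$, uniformly in $t$.
\item If $j\ge J$ and $2^j|\delta|\le1/\varepsilon$, then $|\delta|\le r_j$. By \eqref{eq:local} and \eqref{eq:sum}, these blocks contribute at most $C\varepsilon|\delta|^h$.
\item By \eqref{eq:global}, the blocks $j\ge J$ with $2^j|\delta|>1/\varepsilon$ contribute at most $C\varepsilon^h|\delta|^h$.
\end{itemize}
We let $\delta\to0$ and then $\varepsilon\to0$ to get (ii).
\end{proof}

\section{Application to the fractional Brownian motion}\label{sec:fbm}

Let $G_h$ be the series \eqref{eq:Fh} with the $g_n$ in place of the $\xi_n$. Its relation with the fractional Brownian motion is known, see for instance \cite{Picard}. We give a short proof of the form that we need.

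\begin{Lemma}\label{lem:periodic}
The series $G_h$ and a fractional Brownian motion $B_h$ can be defined on one probability space so that $G_h-\kappa_hB_h$ is almost surely $C^\infty$ on $(-\pi,\pi)$.
\end{Lemma}

\begin{proof}
Let $\chi$ be smooth and even, equal to $0$ near $0$ and to $1$ outside $(-1,1)$. Let $k\in L^2(\R)$ have Fourier transform $\sqrt\pi\,\chi(z)|z|^{-h-1/2}$. Integration by parts shows that $k$ is smooth away from $0$ and that all its derivatives decrease rapidly at infinity. Its periodization $k^\circ=\sum_{m\in\Z}k(\cdot+2\pi m)$ has Fourier series $\pi^{-1/2}\sum_{n\ge1}n^{-h-1/2}\cos nt$.

Let $W$ be a white noise on $\R$. For $n\ge1$, let $g_n$ and $g_{-n}$ be the integrals of $\pi^{-1/2}\cos ns$ and $\pi^{-1/2}\sin ns$ against $W$ over $[-\pi,\pi]$. Then
\[
G_h(t)=\int_{-\pi}^\pi k^\circ(t-s)\,dW(s).
\]
Put $X(t)=\int_\R k(t-s)\,dW(s)$. The kernel of $G_h(t)-X(t)$ only involves values of $k$ away from $0$ when $t\in(-\pi,\pi)$. It is a $C^\infty$ function of $t$ with values in $L^2(ds)$, so $G_h-X$ is almost surely smooth on this interval.

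Finally, let $\kappa_hB_h(t)$ be the integral against $W$ of the function with Fourier transform $\sqrt\pi(e^{-itz}-1)|z|^{-h-1/2}$. By Plancherel's identity, $B_h$ is a fractional Brownian motion with our normalization. The process $\kappa_hB_h-(X-X(0))$ has stationary increments and a compactly supported spectral measure, hence it is smooth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fbm}]
Let $S_m=S_m^+\cup S_m^-$, where
\[
S_m^\pm=\big\{t\in\T:|G_h(t\pm\delta)-G_h(t)|\le m\delta^h\ \text{ for all } 0<\delta\le1/m\big\}.
\]
These sets are compact. They are null by Lemma \ref{lem:periodic}, the law of the iterated logarithm for $B_h$ and Fubini's theorem. So $(S_m)$ is a thin family. We couple $(\xi_n)$ and $(g_n)$ by Theorem \ref{thm:main}. We then sample $B_h$ from its conditional law given $(g_n)$ in Lemma \ref{lem:periodic}.

On $(-\pi,\pi)$, the function $F_h-\kappa_hB_h$ is the sum of $R=F_h-G_h$ and of a smooth function. It is therefore locally H\"older continuous of order $h$. This gives \eqref{eq:same} whenever $\omega(\delta)/\delta^h\to\infty$.

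It also shows that $L^+_{\omega_s}F_h(t)$, $L^+_{\omega_s}G_h(t)$ and $L^+_{\omega_s}B_h(t)$ are either all infinite or all finite. In the second case, $t$ belongs to some $S_m$, so that $R(t+\delta)-R(t)=o(|\delta|^h)$. In both cases $L^+_{\omega_s}F_h(t)=\kappa_hL^+_{\omega_s}B_h(t)$. The same argument applies to $L^-_{\omega_s}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:three}]
By Theorem \ref{thm:fbm}, it suffices to know the same statements for $B_h$, with $1$ in place of $\kappa_h$. The law of the iterated logarithm and the uniform modulus are classical \cite{Marcus,Orey}. The dimension of the rapid points is computed in \cite{KS}. The existence of two-sided slow points in every interval is proved in \cite{EL}, and the dimension of the right-sided ones is given by \cite[Corollary 1.2]{KL}. The dimension formulas hold in every interval by self-similarity and stationarity of the increments.
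\end{proof}

\begin{Cor}
Let $F(t)=\sum_{n\ge1}\xi_n\sin(nt)/n$, where the $\xi_n$ are independent and satisfy \eqref{eq:moments}. Almost surely,
\[
\inf_{0<t<\pi}\ \limsup_{\delta\to0^+}\frac{|F(t+\delta)-F(t)|}{\sqrt\delta}=\sqrt{\frac\pi2}.
\]
\end{Cor}

\begin{proof}
On $[0,\pi]$, the Gaussian counterpart of $F$ is $\sqrt{\pi/2}$ times a Brownian bridge, and a Brownian bridge differs from a Brownian motion by a linear function. We argue as for Theorem \ref{thm:fbm}, with $h=1/2$, and we use \eqref{eq:DGP}.
\end{proof}

\section{Extension to Steinhaus series and Kloosterman paths}\label{sec:ext}

In a Steinhaus series, the amplitudes are deterministic and the phases are random. The sine and cosine coefficients are then dependent.

\begin{Prop}
Theorems \ref{thm:main} and \ref{thm:fbm} and Corollary \ref{cor:three} remain true if, for $n\ge1$,
\[
(\xi_n,\xi_{-n})=\sqrt2\,(\cos\vartheta_n,\sin\vartheta_n),
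\]
where the $\vartheta_n$ are independent and uniformly distributed on $\T$.
\end{Prop}

\begin{proof}
Each pair lies in a single dyadic block, so only Theorem \ref{thm:finite} has to be checked. We embed $(\xi_n,\xi_{-n})$ by stopping the planar Brownian motion $(\beta_n,\beta_{-n})$ at the time $\tau_n=\tau_{-n}$ when it reaches the circle of radius $\sqrt2$. This time has mean $1$ and moments of all orders.

Independence was used twice in Section \ref{sec:coupling}. In Lemma \ref{lem:budget}, there are now $N/2$ independent indicators, each of which appears twice, and this only changes the constants. In the estimate of $U\xi'$, we treat separately the positive and the negative indices, which form two families of independent variables.
\end{proof}

Kowalski and Sawin \cite{KoSa} proved that the paths traced by the partial sums of Kloosterman sums converge, in the sense of finite-dimensional distributions, to
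\[
\mathrm K(t)=t\xi_0+\sum_{n\in\Z^*}\frac{e^{2\pi int}-1}{2\pi in}\,\xi_n,\qquad t\in[0,1].
\]
Here the $\xi_n$ are independent and follow the Sato--Tate law on $[-2,2]$, which is centered and has variance $1$.

\begin{Cor}
The process $\mathrm K$ can be coupled with a standard planar Brownian motion $Z$ so that $\mathrm K-Z/\sqrt2$ is almost surely H\"older continuous of order $1/2$ on $[0,1/2]$.
\end{Cor}

\begin{proof}
After a change of the time scale, Theorem \ref{thm:main} with $h=1/2$ allows us to replace the $\xi_n$ by independent Gaussian variables $g_n$. The term of index $0$ is smooth and plays no role. The real and imaginary parts of the Gaussian series, multiplied by $\sqrt2$, are
\[
\sqrt2\,g_0t+\sum_{n\ge1}\frac{g_n+g_{-n}}{\sqrt2}\,\frac{\sin2\pi nt}{\pi n}\qquad\text{and}\qquad\sum_{n\ge1}\frac{g_n-g_{-n}}{\sqrt2}\,\frac{1-\cos2\pi nt}{\pi n}.
\]
These are independent Brownian motions on $[0,1/2]$, obtained by integrating white noise expanded in the cosine and sine bases of $L^2([0,1/2])$.
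\end{proof}

\section{Optimality of the approximation}\label{sec:opt}

The H\"older bound in Theorem \ref{thm:main}\,(i) cannot be improved to $o(|\delta|^h)$. In other words, (ii) cannot hold on the whole circle.

\begin{Prop}
Assume that the $\xi_n$ have a common law which is not Gaussian. Under any coupling, $R=F_h-G_h$ almost surely satisfies
\[
\liminf_{j\to\infty}\ 2^{jh}\,\|R(\cdot+2^{-j})-R\|_{L^2(\T)}>0 .
\]
\end{Prop}

\begin{proof}
By the strong law of large numbers, the empirical measures of the $j$-th blocks of $(\xi_n)$ and $(g_n)$ almost surely converge weakly to the law of $\xi_1$ and to $\mathcal N(0,1)$. The quadratic Wasserstein distance is lower semicontinuous, and these two laws differ. Hence
\[
\liminf_{j\to\infty}\ 2^{-j}\sum_{2^j\le|n|<2^{j+1}}(\xi_n-g_n)^2>0 .
\]
On this block, $|e^{in2^{-j}}-1|\ge2\sin(1/2)$. The result follows from Parseval's identity.
\end{proof}

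\begin{Rmk}
The bound on the entries of $U$ in Theorem \ref{thm:finite} is what separates Fourier series from wavelet series. If $U$ is the identity and the $\xi_n$ are signs, then every coupling has an error of at least $\max_n|g_n|-1$, which is of order $\sqrt{\log N}$. This corresponds to the fact that a wavelet series with random signs has no rapid point.
\end{Rmk}

\begin{Rmk}
Two questions are left open. We do not know what remains of Theorem \ref{thm:fbm} when the $\xi_n$ are identically distributed and only have a finite variance. Also, our results do not transfer properties which can be destroyed by a perturbation of size $o(|\delta|^h)$, such as the absence of points of increase for the Brownian motion.
\end{Rmk}

\end{document}
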